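\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sdet}{sdet}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\mf}{\mathfrak}
\newcommand{\mbf}{\mathbf}
\newcommand{\ms}{\mathsf}
\newcommand{\ol}{\overline}
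\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Gc}{\mathcal{G}_{\mathbf{c}}}
\newcommand{\Ac}{\mathcal{A}_{\mathbf{c}}}

\begin{document}
\title{Finite Langlands correspondence via braid operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Imai's description of the representations of a possibly disconnected reductive group over a finite field, and of the finite Langlands correspondence. Clifford theory and determinants of braid operators replace endoscopy for Hecke categories, categorical centers and the classification of the tensor categories attached to cells.
\end{abstract}

\section{Introduction}

Imai and Vogan \cite{IV} defined Langlands parameters for a connected reductive group over a finite field, and conjectured a parametrization of its irreducible representations in terms of them. For $\GL_n$ such a parametrization goes back to Macdonald \cite{Mac}. Imai \cite{Ima} constructed the correspondence in general, deducing it from an equivalence of categories which holds for disconnected groups too. In this paper we give a simpler proof of both results.

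Let $k$ be a finite field, and let $G$ be a reductive group over $k$ all of whose components are defined over $k$. The coefficient field is $\Lambda=\ol{\mb{Q}}_{\ell}$, with $\ell$ invertible in $k$. We use the notation of \cite{Ima}, which is recalled in Sections \ref{sec:par} and \ref{sec:LC}.

\begin{thm}[Theorem \ref{thm:cat}]\label{thm:intro}
A Whittaker datum of $G^{\circ}$ determines a natural equivalence of abelian categories
\[
\Rep (G(k)) \cong \bigoplus_{\mf{o}} \bigoplus_{\mf{c}}
\bigoplus_{\beta \in \mf{B}_{\bc,\Omega_{\bc}}^{\circ}} \Sh^{\Gc,\tau_{\beta}}(\Gc)^{\Omega_{\bc,\beta}} ,
\]
the first two sums being over the semisimple and the unipotent parameters.
\end{thm}

In \cite{Ima} the action of $\Omega_{\bc,\beta}$ is obtained by transport in the course of the proof. Here it is specified in advance. It comes from automorphisms of a dual group, twisted by an explicit central extension which splits if $G$ is connected. For connected $G$ we deduce the finite Langlands correspondence in Theorem \ref{thm:LC}. There is no restriction on $k$.

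The proof in \cite{Ima} has two main ingredients. One is the endoscopic equivalence of Lusztig--Yun \cite{LY}, which rests on a theory of Soergel bimodules for monodromic Hecke categories and on the description of representations as twisted categorical centers (cf.\ \cite{Lus15}). The other is a computation of these centers, based on the classification of the tensor categories of cells \cite{BFO}, \cite{Ost}. We use neither. We start from the classical case of a connected group with connected center \cite{Lus84}, \cite{DM}, at the level of characters. From the theory of Hecke categories we take only three elementary convolution formulas.

What remains is a problem in Clifford theory. To an irreducible representation $\rho$ of a group with connected center there is attached a central extension of its stabilizer under twists and automorphisms, and we must determine this extension. Proposition \ref{prop:key} identifies it with the restriction of the extension attached to the generic representation $\rho_0$ in the same Lusztig series, which one reads off from a Whittaker vector. For the proof, we let a centralizer in a braid group act projectively on the cohomology of one Deligne--Lusztig variety. The variety is chosen so that $\rho$ and $\rho_0$ each have virtual multiplicity $\pm 1$ in some weight. In the quotient of the determinants on these two multiplicity spaces the unknown scalars cancel, and this quotient gives the identification. In particular we do not assume Lusztig's results for disconnected center \cite{Lus88}, \cite{Lus08}; see Remark \ref{rem:mult}.

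Closely related equivalences are proved by Eteve \cite{Ete} with categorical traces and endoscopy, and for disconnected groups by Solleveld \cite{Sol} with twisted categorical centers. Arote and Mishra \cite{AM} construct a pinned Jordan decomposition for connected groups in characteristic at least $5$, using generalized Gelfand--Graev representations type by type. They also obtain compatibility with Harish-Chandra induction, which we do not discuss. Our tools have the following origins. The cyclic shift operators are those of \cite[\S 1]{DL} and \cite{BM}, and Lemma \ref{lem:braid} is close to the treatment of minimal IC sheaves in \cite[\S 5]{LY}. Normalization by a generic representation is used in \cite{Bon} and, geometrically, in \cite{LY}. Proposition \ref{prop:one} is a variant of the multiplicity one statement which Lusztig \cite[\S 1]{Lus02} used for rationality questions. Cyclic shifts are applied to extensions of unipotent characters in \cite{DuM}.

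By \emph{natural} we mean independent of the auxiliary choices in $G$, and compatible with isomorphisms of groups with Whittaker data. Some normalizations are fixed once for all $G$: an isomorphism $\Lambda\cong\mb{C}$, the usual identification of roots of unity needed to state \cite[Theorem 7.1]{DM}, and the choices in Lemma \ref{lem:ext}, Lemma \ref{lem:label} and Proposition \ref{prop:one}, which concern only data on a Dynkin diagram. The latter take the place of the choice in \cite{Ima} of a tensor equivalence for each cell. We do not compare the two normalizations.

\section{Parameters}\label{sec:par}

Representations are finite dimensional over $\Lambda$. If a group contains $\Lambda^{\times}$ as a central subgroup, we call a representation or an equivariant sheaf \emph{genuine} if each $z\in\Lambda^{\times}$ acts as the scalar $z$. We write $\Rep^{\mr{gen}}$ for the category of genuine representations.

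Let $D$ be a Dynkin diagram, not necessarily connected. Let $W_D$ and $\mbf{B}_D$ be its Weyl group and braid group, and let $\mbf{x}\in\mbf{B}_D$ denote the reduced lift of $x\in W_D$. Let $\wh{H}_D$ be the adjoint group over $\Lambda$ with the dual diagram. A two-sided cell $\bc\subset W_D$ corresponds to a special unipotent class of $\wh{H}_D$, the cell of the longest element $w_0$ corresponding to the regular class. We take $u_{\bc}$ in this class, and write $\Gc$ for Lusztig's canonical quotient of $\pi_0(Z_{\wh{H}_D}(u_{\bc}))$ (\cite[13.1]{Lus84}). We put
\[
\Ac=Z_{\Aut(\wh{H}_D)}(u_{\bc})/\Ker\bigl(Z_{\wh{H}_D}(u_{\bc})\to\Gc\bigr).
\]
This is an extension of the stabilizer $\Aut(D)_{\bc}$ by $\Gc$.

Let $\sigma\in\Aut(D)_{\bc}$, with a lift $\tau\in\Ac$. The category $\Sh^{\Gc,\tau}(\Gc)$ of sheaves on $\Gc$ equivariant for $\tau$-twisted conjugation is the category of $\Gc$-equivariant sheaves on the coset $\Gc\tau$. Its simple objects correspond to the conjugacy classes of pairs $(y,\eta)$ with $y\in\Gc\tau$ and $\eta\in\Irr(Z_{\Gc}(y))$. We write $\mc{M}(D,\sigma)$ for the set of these classes, for all $\sigma$-stable $\bc$.

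\begin{defn}\label{def:equiv}
Let $\Omega$ be a finite group acting on $D$, fixing $\bc$ and commuting with $\sigma$. Let $\mc{E}$ be a central extension of $\Omega$ by $\Lambda^{\times}$. Then $\Sh^{\Gc,\tau}(\Gc)^{\Omega}$ is the category of genuine $(\Ac\times_{\Aut(D)}\mc{E})$-equivariant sheaves on $\Gc\tau$.
\end{defn}

These are the equivariant objects for the action of $\Omega$ on $\Sh^{\Gc,\tau}(\Gc)$ through $\Ac$, twisted by the cocycle of $\mc{E}$. A splitting of $\mc{E}$ removes the twist.

We return to $G$. Let $F$ be its Frobenius endomorphism, $(B,T)$ a Borel pair of $G^{\circ}$ over $k$, and $U$ the unipotent radical of $B$. We put $W=N_G(T)/T=W^{\circ}\rtimes\pi_0(G)$. Let $\Ch(T)$ be the group of Kummer local systems on $T_{\ol{k}}$, on which $W$ and $F$ act by direct image. For $\mc{L}\in\Ch(T)$, the roots $\alpha$ such that $(\alpha^{\vee})^*\mc{L}$ is trivial form a root system $\Phi_{\mc{L}}$, with a positive system $\Phi_{\mc{L}}^+$ given by $B$. Let $D$ be its diagram. We put
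\[
\Omega_{\mc{L}}=\mr{Stab}_W(\mc{L})/W_D,\qquad
\mf{B}_{\mc{L}}=W_D\backslash\{w\in W^{\circ}\mid wF\mc{L}=\mc{L}\}.
\]
Each $\beta\in\mf{B}_{\mc{L}}$ has a unique representative $w^{\beta}$ such that $w^{\beta}F$ preserves $\Phi_{\mc{L}}^+$. Let $\sigma_{\beta}\in\Aut(D)$ be the induced automorphism. The group $\Omega_{\mc{L}}$ acts on $D$ in the same way, and on $\mf{B}_{\mc{L}}$ by $\beta\mapsto\gamma\beta F(\gamma)^{-1}$. Stabilizers in $\Omega_{\mc{L}}$ are denoted by $\Omega_{\beta}$, $\Omega_{\bc}$, $\Omega_{\bc,\beta}$ and so on. We put $\mf{B}_{\bc}^{\circ}=\{\beta\mid\sigma_{\beta}\bc=\bc\}$, and take a lift $\tau_{\beta}\in\Ac$ of $\sigma_{\beta}$ for $\beta\in\mf{B}_{\bc}^{\circ}$.

A semisimple parameter $\mf{o}$ is the $W$-orbit of some $\mc{L}$ with $\mf{B}_{\mc{L}}\neq\emptyset$. A unipotent parameter $\mf{c}$ for $\mf{o}$ amounts to the $\Omega_{\mc{L}}$-orbit of a cell $\bc$ with $\mf{B}_{\bc}^{\circ}\neq\emptyset$. Finally $\mf{B}_{\bc,\Omega_{\bc}}^{\circ}$ is a set of representatives for $\mf{B}_{\bc}^{\circ}/\Omega_{\bc}$. Thus the sum in Theorem \ref{thm:intro} is over the $W$-orbits of triples $(\mc{L},\beta,\bc)$ with $\sigma_{\beta}\bc=\bc$. The extension $\mc{E}$ used there is given in Definition \ref{def:Ebeta}.

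We will apply the next lemma to two groupoids. In the first, the objects are the pairs $(\wh{H}_D,u_{\bc})$, and isomorphisms are taken modulo the kernel in the definition of $\Ac$. In the second, the objects are the diagrams $D$, and an isomorphism is an isomorphism of diagrams followed by an element of the braid group. For an object $X$, let $\Pi=\Aut(X)$ and $\Pi^{\circ}=\Ker(\Pi\to\Aut(D))$. So $(\Pi,\Pi^{\circ})$ is $(\Ac,\Gc)$ or $(\mbf{B}_D\rtimes\Aut(D),\mbf{B}_D)$.

\begin{lem}\label{lem:ext}
Let $y\in\Pi$ and $\eta\in\Irr(Z_{\Pi^{\circ}}(y))$. Let $\Pi(y,\eta)$ be the stabilizer of $\eta$ in $Z_{\Pi}(y)$. Then $\eta$ extends to a representation $\eta^{\natural}$ of $\Pi(y,\eta)$. These extensions can be chosen compatibly with isomorphisms of triples $(X,y,\eta)$, and so that $\eta^{\natural}$ is trivial if $\eta$ is trivial.
\end{lem}
\begin{proof}
We put $Z=Z_{\Pi^{\circ}}(y)$. Assume first that the image $\sigma$ of $y$ permutes the components of $D$ transitively. The element $y$ is central in $\Pi(y,\eta)$. Hence $\eta$ extends to $Z\langle y\rangle$ with $y$ acting by a scalar, and this extension is invariant under $\Pi(y,\eta)$. The group $\Pi(y,\eta)/Z\langle y\rangle$ embeds in $Z_{\Aut(D)}(\sigma)/\langle\sigma\rangle$. This is a subquotient of the automorphism group of one component, hence of $S_3$. Such a group has trivial $H^2$ with values in $\Lambda^{\times}$, so $\eta$ extends. We choose one extension for each isomorphism class of such triples, the trivial one if $\eta$ is trivial.

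A general triple decomposes uniquely into triples $(X_j,y_j,\eta_j)$ of this kind, and isomorphisms permute the factors. We put $\eta^{\natural}=\bigotimes_j\eta_j^{\natural}$.
\end{proof}

\section{Unipotent representations}

Let $\sigma\in\Aut(D)$, and let $H$ be the adjoint group over $k$ attached to $(D,\sigma)$. Let $\mc{U}(D,\sigma)$ be the set of irreducible unipotent representations of $H(k)$. For $\lambda\in\mc{U}(D,\sigma)$ and $x\in W_D$, we put
\[
p_{\lambda}(x)=\sum_{i,j}(-1)^i\langle\lambda,\mr{gr}_jH^i_{\mr{c}}(X(x),\Lambda)\rangle v^j\in\mb{Z}[v],
\]
where $X(x)$ is the Deligne--Lusztig variety and $\mr{gr}_j$ is the part of weight $j$.

We extend each $\sigma$-stable $E\in\Irr(W_D)$ to $W_D\rtimes\langle\sigma\rangle$ over $\mb{Q}$ (\cite[3.2]{Lus84}). Let $E_v$ be the corresponding module for the extended Hecke algebra with $(T_s+1)(T_s-v^2)=0$. We put $R_E=|W_D|^{-1}\sum_x\tr(x\sigma,E)R_x$, where $R_x$ is the Deligne--Lusztig character. We recall three facts.

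\begin{itemize}
\item[(U1)] We have $p_{\lambda}(x)=\sum_E\langle\lambda,R_E\rangle\tr(T_x\sigma,E_v)$ (\cite[Theorem 3.8]{Lus84}). For the Steinberg representation this is $(-1)^{l(x)}$.
\item[(U2)] Let $D$ be connected. Then $\mc{U}(D,\sigma)$ is partitioned by the $\sigma$-stable cells. For such a cell $\bc$, the group $\Gc$ is an elementary abelian $2$-group or, in exceptional types only, one of $S_3,S_4,S_5$. The $\lambda$ belonging to $\bc$ are labelled by the classes of pairs $(g,\eta)$ with $g\in\Gc$ and $\eta\in\Irr(Z_{\Gc}(g))$. The $E$ belonging to $\bc$ are $\sigma$-stable and are labelled by some of these pairs. We have $\langle\lambda,R_E\rangle=0$ unless $\lambda$ and $E$ belong to the same cell. In that case it is the Fourier pairing $\{\ ,\ \}$ of their labels, times a sign depending on $\lambda$ and a sign depending on $E$ (\cite[Chapter 4, Theorem 4.23, (13.1.3)]{Lus84}).
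\item[(U3)] Let $D$ be connected. Each $\lambda$ is fixed by the field automorphisms, and by the automorphisms of $(D,\sigma)$ which fix its cell (\cite[Theorem 4.5.11]{GM}).
\end{itemize}

For general $D$, let $D_i$ be the components, and $n_i$ the length of the $\sigma$-orbit of $D_i$. The group $H$ is a product of restrictions of scalars, one for each orbit. Hence an element of $\mc{U}(D,\sigma)$ is a $\sigma$-invariant family of elements of $\mc{U}(D_i,\sigma^{n_i})$, taken over the extensions of degree $n_i$. The same description applies to $\mc{M}(D,\sigma)$ and to the $\mbf{B}_D$-conjugacy classes in $\mbf{B}_D\sigma$, by sending $y$ to the family of restrictions of $y^{n_i}$ to $D_i$. Together with the K\"unneth formula, this reduces the next two statements to connected $D$.

\begin{lem}\label{lem:label}
Lusztig's labels give bijections $\mc{U}(D,\sigma)\cong\mc{M}(D,\sigma)$ which preserve cells and are compatible with isomorphisms of pairs $(D,\sigma)$.
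\end{lem}
\begin{proof}
Let $D$ be connected. The group $\Ac$ acts on $\Gc$ by inner automorphisms. Indeed, in types $\ms{A}_n$, $\ms{D}_4$ and $\ms{E}_6$ the group $\Gc$ is $1$, $S_2$ or $S_3$. In type $\ms{D}_n$ with $n>4$, the group $\Ac$ is a quotient of the component group of a unipotent centralizer in $\mr{O}_{2n}$, which is abelian. In the other types $\Aut(D)=1$.

So the centralizer $Z$ of $\Gc$ in $\Ac$ is a central extension of $\Aut(D)_{\bc}$. We take $\tau\in Z$, and send the representation with label $(g,\eta)$ to $(g\tau,\eta)$. An element of $\Aut(D)_{\bc}\subset S_3$ commuting with $\sigma$ generates a cyclic group together with $\sigma$. Its lifts in $Z$ therefore commute with $\tau$, and fix every $(g\tau,\eta)$. By (U3) the bijection is equivariant, so we may transport it along isomorphisms of $(D,\sigma,\bc)$.
\end{proof}

\begin{prop}\label{prop:one}
We can attach to each $\lambda\in\mc{U}(D,\sigma)$ a $\mbf{B}_D$-conjugacy class $C_{\lambda}\subset\mbf{B}_D\sigma$, compatibly with isomorphisms of $(D,\sigma)$, which contains an element $\mbf{x}\sigma$ with $x\in W_D$ such that the lowest nonzero coefficient of $p_{\lambda}(x)$ is $\pm1$.
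\end{prop}
\begin{proof}
Let $D$ be connected, and let $\bc$ be the cell of $\lambda$. We need an $x$ with the last property such that the class of $\mbf{x}\sigma$ is stable under $\Aut(D,\sigma,\lambda)$.

We recall the properties of the asymptotic algebra $J$ over $\mb{Q}$, with basis $(t_x)_{x\in W_D}$ (\cite[Chapters 18--21]{Lus03}). It is isomorphic to $\mb{Q}[W_D]$, equivariantly for $\Aut(D)$. The bases $(t_x)$ and $(t_{x^{-1}})$ are dual for the trace form $\sum_Ef_E^{-1}\tr(\cdot,E)$, where $f_E=|Z_{\Gc}(h)|/\dim\xi$ if $E$ has label $(h,\xi)$ (\cite[4.14]{Lus84}). Let $\Gamma\subset\bc$ be a left cell with distinguished involution $d$. The trace form has value $1$ on $t_d$. The product $t_xt_d$ is $t_x$ for $x\in\Gamma$ and $0$ otherwise, and $\tr(t_d,E)$ is the multiplicity $[\Gamma:E]$ of $E$ in the cell representation.

We put $m_{\lambda}(x)=\sum_E\langle\lambda,R_E\rangle\tr(t_x\sigma,E)$. By (U1) and \cite[43.6(c)]{Lus09},
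\[
p_{\lambda}(x)=(-1)^{l(x)}m_{\lambda}(x)v^{l(x)-a(\bc)}+\text{higher powers of $v$},
\]
where $a$ is Lusztig's $a$-function. So $m_{\lambda}(x)$ is an integer, and we look for $x$ with $m_{\lambda}(x)=\pm1$. The elements $t_x\sigma$ and $\sigma^{-1}t_{x^{-1}}$ have the same trace on $E$, since they are adjoint for the standard inner product on the regular representation of $J\rtimes\langle\sigma\rangle$. Hence the Schur relations give
\[
\sum_{x\in\Gamma}\tr(t_x\sigma,E)\tr(t_x\sigma,E')
=\sum_{x\in W_D}\tr(t_xt_d\sigma,E)\tr(\sigma^{-1}t_{x^{-1}},E')
=\delta_{E,E'}f_E[\Gamma:E].
\]
Therefore, for $\lambda'$ belonging to $\bc$,
\begin{equation}\label{eq:norm}
\sum_{x\in\Gamma}m_{\lambda}(x)m_{\lambda'}(x)=\sum_E\langle\lambda,R_E\rangle\langle\lambda',R_E\rangle f_E[\Gamma:E].
\end{equation}

Assume that $\Gc$ is abelian. Then $\langle\lambda,R_E\rangle=\pm|\Gc|^{-1}=\pm f_E^{-1}$ for all $E$ belonging to $\bc$. By \eqref{eq:norm} we have $\sum_{x\in\Gamma}m_{\lambda}(x)^2=\sum_Ef_E^{-1}[\Gamma:E]=1$. So every $\Gamma$ contains exactly one $x$ with $m_{\lambda}(x)=\pm1$.

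Assume that $\Gc=S_n$ with $3\le n\le5$. By the list of left cell representations (\cite{Lus86}, \cite[\S 3]{Lus87}), we can take $\Gamma$ whose representation is the sum of the $E$ with labels $(h,1)$, one for each conjugacy class of $h\in\Gc$. For $\lambda$ with label $(g,\eta)$, we put $I_{\lambda}=\Ind_{Z_{\Gc}(g)}^{\Gc}\eta$. The definition of the Fourier pairing gives $\{(g,\eta),(h,1)\}=\tr(h,I_{\lambda})/|Z_{\Gc}(h)|$. So \eqref{eq:norm} equals $\pm\langle I_{\lambda},I_{\lambda'}\rangle$. If $\lambda'$ has label $(1,\xi)$, it follows that $m_{\lambda'}|_{\Gamma}$ has norm $1$. It is then supported at one point $x$, and $m_{\lambda}(x)=\pm\langle I_{\lambda},\xi\rangle$.

We take for $\xi$ the constituent of $I_{\lambda}$ whose partition is lexicographically largest, and check that it has multiplicity one. Largest partitions add, and their multiplicities multiply, under induction from a Young subgroup. So we may assume that all cycles of $g$ have the same length. Then the centralizer of $g$ is the whole symmetric group, or is generated by an $n$-cycle, or is dihedral of order $8$ in $S_4$. The first case is clear. In the second case $\xi$ is $(n)$ if $\eta=1$ and $(n-1,1)$ otherwise, and it occurs once. In the third case every $\Ind\eta$ is multiplicity free.

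It remains to arrange stability. If $\sigma\neq1$, then $\Aut(D,\sigma)=\langle\sigma\rangle$, which preserves every class in $\mbf{B}_D\sigma$. In types $\ms{A}_n$ and $\ms{E}_6$, the diagram automorphism acts on $\mbf{B}_D$ as conjugation by $\mbf{w}_0$. This leaves type $\ms{D}_n$ with $\sigma=1$. Here $\Gc$ is abelian, so $x$ is fixed by $\Aut(D,\sigma,\lambda)$ if $\Gamma$ is stable under $\Aut(D)_{\bc}$. It suffices to find an element of $\bc$ fixed by $\Aut(D)_{\bc}$.

Suppose that $\Aut(D)_{\bc}=\{1,\gamma\}$. We view $\gamma$ as a sign change in the Weyl group of type $\ms{B}_n$. The number of its fixed points in $\bc$ is its trace on $\bigoplus_{x\in\bc}\mb{Q}t_x=\bigoplus_E\End(E)$, which is $\sum_E\tr(\gamma,E)^2$. If $E$ is given by two partitions of sizes $n'$ and $n''$, then $\tr(\gamma,E)=\pm(n'-n'')\dim E/n$. For the special $E$, the two rows of the symbol are distinct and interlace, so $n'\neq n''$. Hence there is a fixed point. Finally, in type $\ms{D}_4$ with central node $2$, the five cells stable under triality contain $1$, $s_2$, $s_1s_3s_4$, $s_2w_0$ and $w_0$ respectively.
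\end{proof}

\section{Regular embedding and Whittaker datum}

We let $G$ act on $T$ through $\pi_0(G)=N_G(B,T)/T$, and put $\wt{G}=(T\rtimes G)/Z(G^{\circ})$, where the center is embedded antidiagonally. The center $\wt{Z}\cong T$ of $\wt{G}^{\circ}$ is connected, and $Q=\wt{G}^{\circ}/G^{\circ}$ is a torus. We put
\[
\wt{T}=\wt{Z}T,\qquad \ms{N}=\wt{G}^{\circ}(k),\qquad A=\Hom(Q(k),\Lambda^{\times}).
\]
By Lang's theorem $\wt{G}(k)/G(k)=Q(k)$. The functions $za$ on this set, with $z\in\Lambda^{\times}$ and $a\in A$, form a group stable under $\wt{G}(k)$. We put
\[
\ms{K}=(\Lambda^{\times}\times A)\rtimes\wt{G}(k),\qquad
\Xi=\ms{K}/(\Lambda^{\times}\times\ms{N})=A\rtimes\pi_0(G).
\]
Since $A$ is a basis of the functions on $Q(k)$, a genuine representation of $\ms{K}$ is a $\wt{G}(k)$-equivariant sheaf on $\wt{G}(k)/G(k)$. Taking the stalk at the base point, that is, the $A$-invariants, we obtain
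\begin{equation}\label{eq:Mackey}
\Rep^{\mr{gen}}(\ms{K})\cong\Rep(G(k)).
\end{equation}

We regard representations of $\ms{N}$ as genuine representations of $\Lambda^{\times}\times\ms{N}$. For $\rho\in\Irr(\ms{N})$, we put
\[
\mc{E}(\rho)=\frac{\{(g,f)\in\ms{K}\times\GL(\rho)\mid f\rho(n)f^{-1}=\rho(gng^{-1})\text{ for all }n\in\ms{N}\}}{\{(n,\rho(n))\mid n\in\Lambda^{\times}\times\ms{N}\}} .
\]
This is a central extension of the stabilizer $\Xi_{\rho}$ by $\Lambda^{\times}$, where $z\in\Lambda^{\times}$ is the class of $(1,z^{-1})$. For $\pi\in\Rep^{\mr{gen}}(\ms{K})$, it acts on $\Hom_{\ms{N}}(\rho,\pi)$ by $h\mapsto ghf^{-1}$. By Clifford theory these functors give
\begin{equation}\label{eq:Clifford}
\Rep^{\mr{gen}}(\ms{K})\cong\bigoplus_{\rho\in\Irr(\ms{N})/\Xi}\Rep^{\mr{gen}}(\mc{E}(\rho)).
\end{equation}

Let $\mu\in\Ch(\wt{T})$ be such that $F\mu\in W^{\circ}\mu$. We put $\mc{L}=\mu|_T$ and $\beta=\{w\in W^{\circ}\mid wF\mu=\mu\}$. For $w\in\beta$, the sheaf $\mu$ gives a character of $\wt{T}^{wF}$, and thus a local system $\mc{F}_{\mu}$ on the Deligne--Lusztig variety $X(w)$ of $\wt{G}^{\circ}$. The constituents of the groups $H^*_{\mr{c}}(X(w),\mc{F}_{\mu})$ form the Lusztig series $\Irr_{\mu}(\ms{N})$. The series partition $\Irr(\ms{N})$, and are indexed by the $F$-stable $W^{\circ}$-orbits in $\Ch(\wt{T})$ (\cite{DL}). We identify $A$ with $\Ch(Q)^F\subset\Ch(\wt{T})$ so that conjugation by $a$ takes $\Irr_{\mu}(\ms{N})$ to $\Irr_{a\otimes\mu}(\ms{N})$. Then $\mc{W}=W^{\circ}\rtimes(\Xi\times F^{\mb{Z}})$ acts on $\Ch(\wt{T})$.

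\begin{lem}\label{lem:series}
The map $\mu\mapsto(\mc{L},\beta)$ induces a bijection between the $\Xi$-orbits of series and the $W$-orbits of pairs $(\mc{L},\beta)$ with $\beta\in\mf{B}_{\mc{L}}$. The stabilizer of $\Irr_{\mu}(\ms{N})$ in $\Xi$ is $\Omega_{\beta}$, and the stabilizer of $\mu$ in $\mc{W}$ is
$\mc{W}_{\mu}=W_D\rtimes(\Omega_{\beta}\times\langle w^{\beta}F\rangle)$.
\end{lem}
\begin{proof}
Since $\wt{Z}$ is connected, the stabilizer of $\mu$ in $W^{\circ}$ is $W_D$ by \cite[Theorem 5.13]{DL}. So $\beta\in\mf{B}_{\mc{L}}$. Conversely, given $(\mc{L},\beta)$, the lifts of $\mc{L}$ to $\wt{T}$ form a $\Ch(Q)$-torsor stable under $w^{\beta}F$. On $\Ch(Q)$ the group $W^{\circ}$ acts trivially, and $F-1$ is surjective with kernel $A$. Hence the $\mu$ above $(\mc{L},\beta)$ form an $A$-torsor. This gives the bijection. It also shows that the stabilizer of $\mu$ in $A\rtimes W=W^{\circ}\rtimes\Xi$ maps isomorphically to that of $(\mc{L},\beta)$ in $W$. Dividing by $W_D$, we get the second claim. The elements of $\mc{W}_{\mu}$ preserving $\Phi_{\mc{L}}^+$ form a complement to $W_D$, which projects isomorphically to $\Omega_{\beta}\times F^{\mb{Z}}$.
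\end{proof}

For groups with connected center we have the Jordan decomposition
\[
\Irr_{\mu}(\ms{N})\cong\mc{U}(D,\sigma_{\beta}),\qquad\rho\mapsto\lambda(\rho),
\]
of \cite[Theorem 4.23]{Lus84}, in the unique form given by \cite[Theorem 7.1]{DM}. (The latter theorem also identifies the unipotent representations of a group with those of its dual.) We use the following properties.

\begin{itemize}
\item[(J1)] It is compatible with twisting by $A$ and with isomorphisms of groups (\cite[Theorem 7.1]{DM}, \cite[Theorem 3.1]{CS}). So $\Xi_{\rho}=\Omega_{\beta,\lambda(\rho)}$.
\item[(J2)] For $x\in W_D$ there is an integer $m$ such that
\[
\sum_{i,j}(-1)^i\langle\rho,\mr{gr}_jH^i_{\mr{c}}(X(xw^{\beta}),\mc{F}_{\mu})\rangle v^j=\pm v^mp_{\lambda(\rho)}(x).
\]
Indeed, \cite[Theorem 3.8]{Lus84} gives the formula (U1) in every series up to such a factor, with $R_E$ formed from the Deligne--Lusztig characters of that series, and the Jordan decomposition preserves the numbers $\langle\rho,R_E\rangle$ up to a common sign.
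\item[(J3)] Let $\rho_0\in\Irr_{\mu}(\ms{N})$ correspond to the Steinberg representation, and let $\psi$ be a generic character of $U(k)$. The $\psi$-eigenspace has dimension $1$ in $\rho_0$, and $0$ in the other members of the series (\cite[Theorem 10.7]{DL}).
\end{itemize}

Here a character is generic if it factors through the product of the simple root groups and is nontrivial on the factor of each $F$-orbit of simple roots. The group $\wt{T}(k)/\wt{Z}(k)$ permutes these characters simply transitively. We fix a Whittaker datum, that is, the $G^{\circ}(k)$-conjugacy class of such a pair $(B,\psi)$.

Let $\ms{K}_{\psi}$ be the group of elements of $\ms{K}$ which lie above $\Omega_{\beta}$ and whose image in $\wt{G}(k)$ fixes $(B,\psi)$. It is an extension of $\Omega_{\beta}$ by $\Lambda^{\times}\times\wt{Z}(k)\times U(k)$. The latter group acts on the Whittaker line of $\rho_0$ by $\omega=\mr{id}\times\zeta\times\psi$, where $\zeta$ is the character given by $\mu|_{\wt{Z}}$. In particular $\omega$ is invariant under $\ms{K}_{\psi}$.

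\begin{defn}\label{def:Ebeta}
We put $\mc{E}_{\beta}=\ms{K}_{\psi}/\Ker\omega$, a central extension of $\Omega_{\beta}$ by $\Lambda^{\times}$. We form $\Sh^{\Gc,\tau_{\beta}}(\Gc)^{\Omega_{\bc,\beta}}$ using its restriction to $\Omega_{\bc,\beta}$.
\end{defn}

For $g\in\ms{K}_{\psi}$ there is a unique $f_g$ which is the identity on the Whittaker line and such that $(g,f_g)$ defines an element of $\mc{E}(\rho_0)$. If $g$ lies in the domain of $\omega$, then $f_g=\omega(g)^{-1}\rho_0(g)$, and this element is $\omega(g)$. So we have an isomorphism of extensions
\begin{equation}\label{eq:Whit}
\mc{E}_{\beta}\cong\mc{E}(\rho_0).
\end{equation}

\begin{rem}\label{rem:split}
If $G$ is connected, the subgroup $\Omega_{\beta}\subset A$ of $\ms{K}_{\psi}$ splits $\mc{E}_{\beta}$. The same holds, with $A\rtimes\pi_0(G)$ in place of $A$, if $G=G^{\circ}\rtimes\pi_0(G)$ over $k$ and $\pi_0(G)$ fixes $(B,\psi)$. In general the twist is necessary. Let $|k|$ be odd, and let $G\subset\GL_2$ be generated by the scalars and the signed permutation matrices. Then $\Omega_{\beta}=(\mb{Z}/2\mb{Z})^2$, but only one irreducible representation of $G(k)$ lies above an odd character of $k^{\times}$.
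\end{rem}

\section{Braid operators}

For $\nu,\nu'\in\Ch(\wt{T})$, let ${}_{\nu'}\mc{D}_{\nu}$ be the derived category of sheaves on $U\backslash\wt{G}^{\circ}/U$ over $\ol{k}$ which are $(\wt{T},\nu')$-equivariant on the left and $(\wt{T},\nu)$-equivariant on the right. We write $*$ for convolution. For $w\in W^{\circ}$, let $\Delta_w\in{}_{w\nu}\mc{D}_{\nu}$ be the extension by zero of the rank one local system on the Bruhat cell of $w$, shifted by $l(w)$. We put $\Phi_{\nu}=\Phi_{\nu|_T}$. The following formulas come from the Bruhat decomposition and computations in rank one (\cite[\S 3]{LY}).

\begin{itemize}
\item[(C1)] $\Delta_{w'}*\Delta_w\cong\Delta_{w'w}$ if $l(w'w)=l(w')+l(w)$.
\item[(C2)] Each $\Delta_w$ is invertible for convolution, whose unit is $\Delta_1$.
\item[(C3)] $\Delta_s*\Delta_s\cong\Delta_1$ in ${}_{\nu}\mc{D}_{\nu}$ if $s$ is the reflection in a simple root outside $\Phi_{\nu}$.
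\end{itemize}

Since $\End(\Delta_1)=\Lambda$, an isomorphism between invertible objects is unique up to a scalar. The group $\Xi\times F^{\mb{Z}}$ acts on isomorphism classes of objects: $\pi_0(G)$ by conjugation, $F$ by direct image, and $a\in A$ by tensoring with the pullback of $a\in\Ch(Q)$. This action preserves convolution, and $e\Delta_w\cong\Delta_{e(w)}$.

We fix $\mu$ as in Lemma \ref{lem:series}. Let $\Pic_{\mu}$ be the group of pairs $(P,e)$, where $e\in\Xi\times F^{\mb{Z}}$ and $P$ is the isomorphism class of an invertible object of ${}_{\mu}\mc{D}_{e\mu}$. The product is $(P,e)(P',e')=(P*eP',ee')$.

\begin{lem}\label{lem:braid}
There is a homomorphism $\delta\colon\mbf{B}_D\rtimes(\Omega_{\beta}\times\langle w^{\beta}F\rangle)\to\Pic_{\mu}$ which sends the reduced lift of $we\in\mc{W}_{\mu}$ to $(\Delta_w,e)$, where $w\in W^{\circ}$ and $e\in\Xi\times F^{\mb{Z}}$.
\end{lem}
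\begin{proof}
Let $l_{\nu}(w)$ be the number of roots in $\Phi_{\nu}^+$ which $w$ makes negative. We have $l_{\nu}(w'w)\le l_{w\nu}(w')+l_{\nu}(w)$, with equality if the ordinary lengths add. We claim that
\begin{equation}\label{eq:add}
\Delta_{w'}*\Delta_w\cong\Delta_{w'w}\quad\text{if}\quad l_{\nu}(w'w)=l_{w\nu}(w')+l_{\nu}(w).
\end{equation}
If $w'=w''s$ is a reduced product, the hypothesis passes to the pairs $(s,w)$ and $(w'',sw)$. So we may assume that $w'=s$ is simple, and by (C1) that $sw<w$. Then $l_{\nu}(sw)\le l_{\nu}(w)$, and the hypothesis forces $l_{w\nu}(s)=0$. Hence $\Delta_s*\Delta_w\cong\Delta_s*\Delta_s*\Delta_{sw}\cong\Delta_{sw}$ by (C1) and (C3).

The length of $we$ in the extended Coxeter group $\mc{W}_{\mu}$ is $l_{e\mu}(w)$. By \eqref{eq:add}, the map $we\mapsto(\Delta_w,e)$ is multiplicative whenever lengths add. These are the defining relations of the extended braid group.
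\end{proof}

Let $x\in W_D$. Let $\ms{C}\subset\mbf{B}_D\rtimes\Omega_{\beta}$ be the stabilizer of $\mbf{x}\sigma_{\beta}$ under conjugation. The subgroup $\ms{K}'=A\rtimes N_G(B,T)(k)$ of $\ms{K}$ maps onto $\Xi$ with kernel $T(k)$.

\begin{prop}\label{prop:op}
The group $\ms{C}\times_{\Xi}\ms{K}'$ has a projective representation $\Theta$ on $V=H^*_{\mr{c}}(X(xw^{\beta}),\mc{F}_{\mu})$ which preserves degrees and weights. It satisfies $\Theta(c,g)\,n\,\Theta(c,g)^{-1}=gng^{-1}$ in $\GL(V)$ for $n\in\ms{N}$, and $\Theta(1,t)$ is the action of $t$ up to a scalar for $t\in T(k)$.
\end{prop}
\begin{proof}
We write $\equiv$ for equality up to a nonzero scalar. Let $\mc{B}$ be the flag variety. For $K\in{}_{\nu}\mc{D}_{F\nu}$, the pullback of $K$ under $g\mapsto g^{-1}F(g)$ descends to $\mc{B}$. Its cohomology $\mb{H}(K)$ is a graded representation of $\ms{N}$, and $\mb{H}(\Delta_{xw^{\beta}})$ is $V$ up to a shift. By proper base change,
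\begin{equation}\label{eq:int}
\mb{H}(K_1*\cdots*K_r)=H^*\bigl(\mc{B}^r,K_1(g_1^{-1}g_2)\otimes\cdots\otimes K_r(g_r^{-1}F(g_1))\bigr).
\end{equation}

Let $K\in{}_{\nu}\mc{D}_{F\nu}$, $K'\in{}_{\nu'}\mc{D}_{F\nu'}$ and $P\in{}_{\nu'}\mc{D}_{\nu}$ be invertible, with $P*K\cong K'*FP$. We put $R=K*(FP)^{-1}$, so that $K\cong R*FP$ and $K'\cong P*R$. The map $(g_1,g_2)\mapsto(g_2,F(g_1))$ is an $\ms{N}$-equivariant universal homeomorphism of $\mc{B}^2$. It pulls back the complex in \eqref{eq:int} for $R*FP$ to the one for $P*R$. So it gives an isomorphism of graded $\ms{N}$-modules
\[
\theta_P\colon\mb{H}(K)\to\mb{H}(K').
\]
As all the objects are invertible, $\theta_P$ depends up to a scalar only on the isomorphism class of $P$. Clearly $\theta_{\Delta_1}\equiv\mr{id}$. We also have $\theta_{P'}\theta_P\equiv\theta_{P'*P}$. To see this, write $K\cong R'*FP'*FP$ and use \eqref{eq:int} with $r=3$. The two shifts compose to $(g_1,g_2,g_3)\mapsto(g_3,F(g_1),F(g_2))$, which lies over the shift $(g_1,g_3)\mapsto(g_3,F(g_1))$ defining $\theta_{P'*P}$.

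Each $g\in\ms{K}'$ gives an isomorphism $g_*\colon\mb{H}(K)\to\mb{H}(gK)$ with $g_*n=(gng^{-1})g_*$. For $g\in N_G(B,T)(k)$ this is transport of structure by conjugation. For $g=a\in A$, the complex in \eqref{eq:int} gets tensored with $a(g_1^{-1}F(g_1))$. This is a constant sheaf on which $\ms{N}$ acts by a character, and $a_*$ comes from a trivialization of it. Two trivializations on a connected variety are proportional. So $g_*g'_*\equiv(gg')_*$ and $g_*\theta_P\equiv\theta_{gP}g_*$ for all $g,g'\in\ms{K}'$. For $t\in T(k)$, conjugation by $t$ is translation by $t$ on $\mc{B}$. Hence $t_*$ is the action of $t$, once $tK$ is identified with $K$ by equivariance.

Now let $K=\Delta_{xw^{\beta}}$ and $(c,g)\in\ms{C}\times_{\Xi}\ms{K}'$. We write $\delta(c)=(P,e)$, so that $e$ is the image of $g$. Since $\delta(c)$ commutes with $\delta(\mbf{x}w^{\beta}F)=(K,F)$, we have $P*gK\cong K*FP$. We put $\Theta(c,g)=\theta_Pg_*$. This is a projective representation, because
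\[
\theta_Pg_*\theta_{P'}g'_*\equiv\theta_P\theta_{gP'}(gg')_*\equiv\theta_{P*gP'}(gg')_* .
\]

Finally, the varieties and sheaves in the definition of $\Theta=\Theta(c,g)$ are defined over a finite extension of $k$. Let $\mr{Fr}$ be the Frobenius of that extension. As $\Theta$ is canonical up to a scalar, $\Theta\,\mr{Fr}\,\Theta^{-1}=z\,\mr{Fr}$ on $V$ for some $z\in\Lambda^{\times}$. Taking determinants, we see that $z$ is a root of unity. Hence $\Theta$ preserves weights.
\end{proof}

\section{Categorical equivalence}

\begin{prop}\label{prop:key}
Let $\rho\in\Irr_{\mu}(\ms{N})$ and $S=\Xi_{\rho}$. There is a natural isomorphism of extensions $\mc{E}(\rho)\cong\mc{E}(\rho_0)|_S$. It is compatible with conjugation by $\ms{K}$, and it is the identity if $\rho=\rho_0$.
\end{prop}
\begin{proof}
We take $x$ for $\lambda=\lambda(\rho)$ as in Proposition \ref{prop:one}, and apply Proposition \ref{prop:op}. Let $\ms{C}_S\subset\ms{C}$ be the inverse image of $S$, and put $\ms{C}^{\circ}=Z_{\mbf{B}_D}(\mbf{x}\sigma_{\beta})$. The group $S$ fixes $\lambda$, hence preserves $C_{\lambda}$. So $\ms{C}_S/\ms{C}^{\circ}=S$.

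Among the weight spaces of $\Hom_{\ms{N}}(\rho,V)$ with nonzero Euler characteristic, let $M=\bigoplus_iM^i$ be the one of lowest weight. By (J2) its Euler characteristic is $\epsilon=\pm1$. For a graded automorphism $\alpha$ of $M$, we put
\[
\sdet_M(\alpha)=\prod_i\det(\alpha\mid M^i)^{(-1)^i\epsilon}.
\]
Then $\sdet_M(z)=z$ for a scalar $z$. By (U1) we can define $M_0$ and $\sdet_{M_0}$ in the same way from $\rho_0$ and the same $V$.

Let $(c,e,e_0)\in\ms{C}_S\times_S\mc{E}(\rho)\times_S\mc{E}(\rho_0)|_S$. We represent $e$ and $e_0$ by $(g,f)$ and $(g,f_0)$ with $g\in\ms{K}'$, and lift $\Theta(c,g)$ to $\Theta\in\GL(V)$. We put
\begin{equation}\label{eq:chi}
\chi(c,e,e_0)=\frac{\sdet_M(h\mapsto\Theta hf^{-1})}{\sdet_{M_0}(h\mapsto\Theta hf_0^{-1})}.
\end{equation}
Rescaling $\Theta$ multiplies the numerator and the denominator by the same scalar. Replacing $(g,f,f_0,\Theta)$ by $(gt,f\rho(t),f_0\rho_0(t),\Theta t)$ with $t\in T(k)$ changes neither. So $\chi$ is a well-defined character, and $\chi(1,z,z_0)=z/z_0$ for $z,z_0\in\Lambda^{\times}$.

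Let $\eta$ be the restriction of $\chi$ to $\ms{C}^{\circ}$. It is invariant under $\ms{C}_S$, since the domain of $\chi$ maps onto $\ms{C}_S$. Hence $\ms{C}_S$ maps to the group $\Pi(\mbf{x}\sigma_{\beta},\eta)$ of Lemma \ref{lem:ext}, and $\eta^{\natural}$ gives a character of $\ms{C}_S$ extending $\eta$. Then $\chi/\eta^{\natural}$ descends to a character of $\mc{E}(\rho)\times_S\mc{E}(\rho_0)|_S$ which sends $(z,z_0)$ to $z/z_0$. Its kernel is the graph of the required isomorphism. If $\rho=\rho_0$, then $\chi(c,e,e)=1$. So $\eta$ and $\eta^{\natural}$ are trivial, and we get the identity.

Let $(\mu',x')$ be another choice for $\rho$, with associated $D'$, $\beta'$ and $V'$. We write $\mu'=w\mu$ with $w\in W^{\circ}$ and $l_{\mu}(w)=0$. By Proposition \ref{prop:one}, some $b\in\mbf{B}_{D'}$ conjugates $w(\mbf{x}\sigma_{\beta})$ to $\mbf{x}'\sigma_{\beta'}$. By \eqref{eq:add}, conjugation by $\Delta_w$ carries the homomorphism $\delta$ for $\mu$ to the homomorphism $\delta'$ for $\mu'$. Hence $P=\delta'(b)*\Delta_w$ gives an isomorphism $\theta_P\colon V\to V'$ of $\ms{N}$-modules, which commutes up to scalars with $\Theta$ and with Frobenius. So the two characters $\chi$ correspond, and so do the two characters $\eta^{\natural}$ by Lemma \ref{lem:ext}. Thus the isomorphism does not depend on $(\mu,x)$. The same argument with $g_*$ in place of $\theta_P$ gives compatibility with $\ms{K}'$ and with isomorphisms of groups. Conjugation by $\ms{N}$ is trivial on both extensions.
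\end{proof}

\begin{thm}\label{thm:cat}
A Whittaker datum of $G^{\circ}$ determines a natural equivalence of abelian categories
\[
\Rep (G(k)) \cong \bigoplus_{\mf{o}} \bigoplus_{\mf{c}}
\bigoplus_{\beta \in \mf{B}_{\bc,\Omega_{\bc}}^{\circ}} \Sh^{\Gc,\tau_{\beta}}(\Gc)^{\Omega_{\bc,\beta}} .
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:series} and (J1), the $\Xi$-orbits in $\Irr(\ms{N})$ correspond to the $W$-orbits of triples $(\mc{L},\beta,\lambda)$ with $\lambda\in\mc{U}(D,\sigma_{\beta})$. By \eqref{eq:Mackey}, \eqref{eq:Clifford}, Proposition \ref{prop:key} and \eqref{eq:Whit}, we have
\begin{equation}\label{eq:left}
\Rep(G(k))\cong\bigoplus_{(\mc{L},\beta,\lambda)/W}\Rep^{\mr{gen}}(\mc{E}_{\beta}|_{\Omega_{\beta,\lambda}}).
\end{equation}

We fix $(\mc{L},\beta,\bc)$. Let $\lambda$ belong to $\bc$, and let $(y,\eta)$ correspond to it by Lemma \ref{lem:label}. The stabilizer of $(y,\eta)$ in $\Ac\times_{\Aut(D)}\mc{E}_{\beta}$ is $\Pi(y,\eta)\times_{\Aut(D)}\mc{E}_{\beta}$. By the equivariance in Lemma \ref{lem:label}, its quotient by $Z_{\Gc}(y)$ is $\mc{E}_{\beta}|_{\Omega_{\beta,\lambda}}$. This stabilizer acts on $\eta^{\natural}$, and on the stalk $\mc{F}_y$ of any equivariant sheaf $\mc{F}$. By Clifford theory, the functors $\mc{F}\mapsto\Hom_{Z_{\Gc}(y)}(\eta^{\natural},\mc{F}_y)$ give
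\begin{equation}\label{eq:right}
\Sh^{\Gc,\tau_{\beta}}(\Gc)^{\Omega_{\bc,\beta}}\cong\bigoplus_{\lambda}\Rep^{\mr{gen}}(\mc{E}_{\beta}|_{\Omega_{\beta,\lambda}}),
\end{equation}
where $\lambda$ runs over the representations belonging to $\bc$ modulo $\Omega_{\bc,\beta}$. The equivalence follows from \eqref{eq:left} and \eqref{eq:right}.

Every step is compatible with isomorphisms and with changes of representatives, by Lemma \ref{lem:ext}, Lemma \ref{lem:label}, (J1) and Proposition \ref{prop:key}. The Whittaker datum determines $(B,T,\psi)$ up to conjugation by $G^{\circ}(k)$, which acts trivially on $\Rep(G(k))$. Hence the equivalence is natural.
\end{proof}

\begin{rem}\label{rem:mult}
Let $G$ be connected. By Proposition \ref{prop:key} and Remark \ref{rem:split}, every $\mc{E}(\rho)$ is abelian. So the restriction of $\rho$ to $G(k)$ is multiplicity free. This recovers Lusztig's theorem (\cite{Lus88}, \cite{Lus08}) for the embedding $G\subset\wt{G}$, with no separate treatment of spin groups.
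\end{rem}

\section{Langlands correspondence}\label{sec:LC}

In this section $G$ is connected and $q=|k|$. We recall the definitions of \cite{IV}, in the form in which they are used in \cite{Ima}. Let $I_k=\varprojlim k'^{\times}$, the limit over the finite extensions of $k$ along the norm maps. Let $\sigma_q$ be the arithmetic Frobenius.

A Frobenius semisimple L-parameter of Weil--Deligne type amounts to a triple $\varphi=(\phi,u,f)$. Here $\phi\colon I_k\to\wh{G}$ is a homomorphism with open kernel, $u$ is a unipotent element of $\mc{H}=Z_{\wh{G}}(\phi)$, and $f\in\wh{G}\sigma_q\subset{}^LG$ is a semisimple element such that
\begin{equation}\label{eq:WD}
f\phi f^{-1}=\phi^q,\qquad fuf^{-1}=u^q .
\end{equation}
It is special if $u$ is special in $\mc{H}^{\circ}$. In that case let $Z'$ be the kernel of the map from $Z_{\mc{H}^{\circ}}(u)$ to Lusztig's canonical quotient, and put $\ol{A}(\phi,u)=Z_{\mc{H}}(u)/Z'$. Two special parameters are equivalent if the triples $(\phi,u,fZ')$ are conjugate under $\wh{G}$. Let $\Phi_{\Lambda}(G)_{\mr{sp}}$ be the set of equivalence classes, and let $A_{\varphi}$ be the stabilizer of $fZ'$ in $\ol{A}(\phi,u)$.

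\begin{thm}\label{thm:LC}
There is a natural map $\mc{L}_G\colon\Irr(G(k))\to\Phi_{\Lambda}(G)_{\mr{sp}}$, and a Whittaker datum determines natural bijections $\mc{L}_G^{-1}(\varphi)\cong\Irr(A_{\varphi})$. A representation is generic for this datum if and only if $u$ is regular in $\mc{H}^{\circ}$ and the corresponding representation of $A_{\varphi}$ is trivial.
\end{thm}
\begin{proof}
The image of $\phi$ is finite cyclic. So $\phi$ is conjugate to a homomorphism into $\wh{T}$, unique up to $W$. Such a homomorphism is the same as an element $\mc{L}\in\Ch(T)$, and $wF\mc{L}=\mc{L}$ means $w\sigma_q(\phi)=\phi^q$ (cf.\ \cite[\S 3]{IV}). The adjoint group of $\mc{H}^{\circ}$ is $\wh{H}_D$, and $\pi_0(\mc{H})=\Omega_{\mc{L}}$. Hence the conjugacy classes of special pairs $(\phi,u)$ correspond to the $W$-orbits of pairs $(\mc{L},\bc)$, with $u=u_{\bc}$. Conjugation on $\wh{H}_D$ gives an isomorphism
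\[
\ol{A}(\phi,u)\cong\Ac\times_{\Aut(D)}\Omega_{\bc},
\]
since both sides are extensions of $\Omega_{\bc}$ by $\Gc$.

Let $Y$ be the set of all $f\in\wh{G}\sigma_q$ satisfying \eqref{eq:WD}. The unipotent part of $f\in Y$ fixes $\log u$, which is zero or an eigenvector of $f$. It also normalizes the finite group $\phi(I_k)$, and hence centralizes it. So it lies in $Z_{\mc{H}}(u)^{\circ}\subset Z'$, and every class in $Y/Z'$ has a semisimple representative.

An $\mc{H}^{\circ}$-coset of solutions of the first equation in \eqref{eq:WD} contains an element normalizing $\wh{T}$. Hence these cosets are indexed by $\mf{B}_{\mc{L}}$. The coset $\beta$ acts on $D$ by $\sigma_{\beta}$, so it meets $Y$ if and only if $\beta\in\mf{B}_{\bc}^{\circ}$. We take a cocharacter $h$ of $\mc{H}^{\circ}$ with $\Ad(h(z))\log u=z^2\log u$. Then $f\mapsto\Ad(h(q^{1/2})^{-1}f)$ gives a bijection
\begin{equation}\label{eq:Y}
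Y/Z'\cong\coprod_{\beta\in\mf{B}_{\bc}^{\circ}}\Gc\tau_{\beta},
\end{equation}
because the parts above each $\beta$ are $\Gc$-torsors. It is $\ol{A}(\phi,u)$-equivariant, since the connected group $h(\mb{G}_{\mr{m}})$ acts trivially on $\pi_0(Z_{\mc{H}}(u))$. It does not depend on $h$, since for another choice $h'$ the elements $h'(z)^{-1}h(z)$ lie in $Z_{\mc{H}}(u)^{\circ}$.

By Theorem \ref{thm:cat}, Remark \ref{rem:split} and \eqref{eq:Y}, the category $\Rep(G(k))$ is equivalent to the sum, over the classes of special pairs $(\phi,u)$, of the categories of $\ol{A}(\phi,u)$-equivariant sheaves on $Y/Z'$. A simple object consists of an orbit, that is, an element $\varphi\in\Phi_{\Lambda}(G)_{\mr{sp}}$, and an irreducible representation of its stabilizer $A_{\varphi}$. This gives $\mc{L}_G$ and the bijections. Conjugating $\psi$ by $t\in\wt{T}(k)$ multiplies the splitting of $\mc{E}(\rho_0)$ by the character $a\mapsto a(t)$ of $\Omega_{\beta}$. So $\mc{L}_G$ does not depend on the Whittaker datum.

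Let $\pi$ be an irreducible genuine representation of $\ms{K}$. By (J3), its $\psi$-eigenspace is zero unless $\pi$ lies above some $\rho_0$, that is, unless $u$ is regular. In that case $A_{\varphi}=\Omega_{\beta}$, and the character $\xi$ of $A_{\varphi}$ attached to $\pi$ is $\Hom_{\ms{N}}(\rho_0,\pi)$. By the definition of \eqref{eq:Whit}, the $\psi$-eigenspace of $\pi$ is $\Ind_{\Omega_{\beta}}^A\xi$ as a representation of $A$. Hence the representation $\pi^A$ of $G(k)$ is $\psi$-generic if and only if $\xi$ is trivial.
\end{proof}

\end{document}
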